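\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Tight Bounds for Heavy Hitters in the\\ White-Box Adversarial Data Stream Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A white-box adversary picks each update of a data stream after reading the whole memory of the algorithm. Ajtai et al.\ (PODS 2022) showed that, against such an adversary, the $\eps$-$L_1$-heavy hitters of $m$ items from $[n]$ can be tracked in $O(\frac1\eps(\log n+\log\frac1\eps)+\log\log m)$ bits. We improve this bound and prove a matching lower bound. For failure probability $0\le\delta\le 1/4$, the optimal space is
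\[
\Theta\Big(\tfrac1\eps\log(\eps n)+\tfrac1\eps\log\min\big\{\eps m,\ \log\tfrac{\log m}{\eps\delta}\big\}+\log\log m\Big).
\]
The lower bound holds even if only a list of candidates is required. At $\delta=0$ this answers a question of Wang.

We also determine the space for $L_p$-heavy hitters for every fixed $p>1$. For $m\ge n^2$ and $\delta\ge 2^{-\mathrm{poly}(n)}$, it is $\Theta(\frac{n^{1-1/p}}{\eps}\log\log\frac{\log m}{\eps\delta}+\log\log m)$. In particular, $L_2$-heavy hitters with constant $\eps,\delta$ and polynomial $m$ take $\Theta(\sqrt n\log\log\log n)$ bits. The best bounds we know of from earlier work are $O(\sqrt n\log n)$ and $\Omega(\log n)$.
\end{abstract}

\section{Introduction}
A streaming algorithm reads at most $m$ items from a universe $[n]$ and answers questions about the frequency vector $f$, where $f_i$ counts the occurrences of $i$ so far. One of the oldest such questions asks for the \emph{$\eps$-$L_p$-heavy hitters}, the items with $f_i>\eps\|f\|_p$. The most space-efficient algorithms are randomized, and they assume an oblivious stream, one chosen without looking at their coins.

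\paragraph{White-box adversarial streaming model.}
Ajtai, Braverman, Jayram, Silwal, Sun, Woodruff and Zhou~\cite{ABJ} introduced a model without this assumption. An $S$-bit algorithm has at most $2^S$ states and knows the parameters of the problem. On each update it uses fresh coins to move to a new state, and its response is a possibly random function of that state. A computationally unbounded adversary sees all earlier states and coins before choosing the next update. The algorithm has \emph{failure probability} $\delta$ if, against every adversary, all its responses are correct with probability at least $1-\delta$. See~\cite{WZ} for a survey.

\paragraph{Algorithms for heavy hitters.}
For $p=1$, the deterministic Misra--Gries algorithm~\cite{MG} uses $O(\frac1\eps(\log n+\log m))$ bits. Bhattacharyya, Dey and Woodruff~\cite{BDW} reduced the dependence on $m$ to an additive $\log\log m$ on oblivious streams. Theorem~1.1 of~\cite{ABJ} achieves
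\begin{equation}\label{eq:old}
O\big(\tfrac1\eps(\log n+\log\tfrac1\eps)+\log\log m\big)
\end{equation}
against white-box adversaries, with $\delta=1/4$. Running it with accuracy $\eps/n^{1-1/p}$ finds $L_p$-heavy hitters in $O(\frac1\eps n^{1-1/p}\log n+\log\log m)$ bits. On oblivious streams, by contrast, $p=2$ needs only $O(\eps^{-2}\log n)$ words~\cite{CCF}.

\paragraph{Earlier lower bounds.}
Kamath, Price and Woodruff~\cite{KPW} proved an oblivious lower bound of $\Omega(\min\{\frac1\eps n^{1-1/p},\frac1{\eps^2}n^{1-2/p}\log\frac1\delta\})$ for $L_p$-heavy hitters. For $p=2$ and constant $\eps,\delta$, it is weaker than the trivial $\Omega(\log n)$. Wang~\cite{Wang} showed that Misra--Gries is optimal among deterministic algorithms that estimate frequencies, and left open the case in which only a list is output. For oblivious approximate counting, a $\log\log\frac1\delta$ cost per counter was established in~\cite{NY,AHNY}.

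In the white-box model, two-player protocols can be derandomized~\cite{ABJ}, but multiplayer protocols for approximation problems cannot~\cite{ABJ,EKSZ}. Efremenko, Kol, Saxena and Zhang~\cite{EKSZ} showed directly that any constant-factor approximation of $F_p$, $p\neq1$, needs $\Omega(n)$ bits.

\subsection{Our Contributions}
Fix constants $p\ge1$ and $C_0\ge3^p$, and let $\ell=\lceil C_0\eps^{-p}\rceil$. We consider two tasks.
\begin{itemize}
\item \textbf{Estimation}: output $\hat f$ with $\|\hat f-f\|_\infty\le\eps\|f\|_p$.
\item \textbf{Listing}: output at most $\ell$ items, including all $\eps$-$L_p$-heavy hitters.
\end{itemize}
The $\ell$ largest entries of an estimate with accuracy $\eps/3$ form a valid list. We therefore prove upper bounds for estimation and lower bounds for listing, and each theorem holds for both tasks.

Throughout, $0\le\delta\le1/4$, the accuracy $\eps$ is below a small constant $\eps_0(p,C_0)$, and $n\ge100\ell$. (Listing is trivial if $n\le\ell$.) Define
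\[
\Lambda=\min\Big\{\eps m,\ \log\frac{\log m}{\eps\delta}\Big\},
\]
so that $\Lambda=\eps m$ when $\delta=0$.

\subsubsection{$L_1$-Heavy Hitters}
\begin{theorem}\label{thm:one}
For $m\ge4/\eps$, the white-box space complexity of $\eps$-$L_1$-heavy hitters with failure probability $\delta$ is
\[
\Theta\Big(\frac1\eps\log(\eps n)+\frac1\eps\log\Lambda+\log\log m\Big).
\]
\end{theorem}

For constant $\delta$ this never exceeds~\eqref{eq:old}, and the two agree when $n\ge\eps^{-1-\Omega(1)}$. For $n=O(1/\eps)$ and $m=\eps^{-2}$, it replaces $\frac1\eps\log\frac1\eps$ by $\frac1\eps\log\log\frac1\eps$. The remaining factor is necessary, even though a list has only $O(1/\eps)$ bits. At $\delta=0$, the theorem gives the $\Omega(\frac1\eps\log(\eps m))$ bound for listing that was left open in~\cite{Wang}.

\subsubsection{$L_p$-Heavy Hitters}
\begin{theorem}\label{thm:p}
Let $p>1$ and $m\ge n^2$. The white-box space complexity of $\eps$-$L_p$-heavy hitters with failure probability $\delta$ is
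\[
O\Big(\frac{n^{1-1/p}}\eps\log\Lambda+\log\log m\Big)
\quad\text{and}\quad
\Omega\Big(\frac{n^{1-1/p}}\eps\log\min\{\Lambda,n\}+\log\log m\Big).
\]
\end{theorem}

These bounds match whenever $m\le\mathrm{poly}(n)$ or $\delta\ge2^{-\mathrm{poly}(n)}$, since then either $\Lambda\le\mathrm{poly}(n)$ or the term $\log\log m$ dominates. For $p>1$, we do not settle the case in which $m$ and $\log\frac1\delta$ are both superpolynomial in $n$.

\begin{corollary}
For a small constant $\eps$ and $n^2\le m\le\mathrm{poly}(n)$, white-box $L_2$-heavy hitters take $\Theta(\sqrt n\log\log\log n)$ bits at $\delta=1/4$, $\Theta(\sqrt n\log\log n)$ bits at $\delta=1/n$, and $\Theta(\sqrt n\log n)$ bits at $\delta=0$.
\end{corollary}

\subsection{Overview of our Techniques}
\paragraph{Robust algorithms.}
A filter absorbs the first occurrences of every item and admits few items to a table. The table counts large values more finely than small ones, in the spirit of the accelerated counters of~\cite{BDW}. For $p=1$ the filter is Misra--Gries on a sample, as in~\cite{BDW,ABJ}. For $p>1$ it is a randomized tree of counters, modeled on the q-digest~\cite{SBAS,GSW}. Unless $\|f\|_p$ is large, the levels of this tree shrink geometrically, which saves the $\log n$ bits per counter spent on identities.

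\paragraph{Steering an algorithm.}
The deterministic bounds of~\cite{ABJ,Wang} follow the range of counts consistent with a state. We follow the largest count that has non-negligible probability given the state. The adversary perturbs these values at random, as in~\cite{KV}, and sends the items with the lowest values. A small memory cannot create many ties, so almost all values rise at constant speed. To turn many unlikely failures into one likely failure, we decorrelate the counts by conditioning, using entropy arguments like those of~\cite{Tao,RT}.

\paragraph{Keeping the norm small.}
For $p>1$, the adversary must also keep $\|f\|_p$ small. She keeps a few target items and, before each round, redraws the others from their conditional law given the state and the targets. This preserves the law of every single round, as in the classical reduction to Markov policies~\cite{DS}. She withholds the items that the algorithm knows too well, which she finds with the density-restoring partition of~\cite{GPW}.

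\subsection{Notation}
Logarithms are base $2$, while entropy, mutual information and divergence are measured in nats. Hidden constants depend only on $p$ and $C_0$. Distance between laws means total variation distance, which is at most $\sqrt{D(Q\|P)/2}$ by Pinsker's inequality. By data processing, every event $\mathcal E$ satisfies
\begin{equation}\label{eq:kl}
Q(\mathcal E)\ln(1/P(\mathcal E))\le D(Q\|P)+\ln2.
\end{equation}
For bounded nonnegative $Y_e$ adapted to a filtration $\mathcal F_e$, the Burkholder--Rosenthal inequality~\cite{Bur} states
\begin{equation}\label{eq:ros}
\E\Big(\sum_eY_e\Big)^p=O\bigg(\E\Big(\sum_e\E[Y_e\mid\mathcal F_{e-1}]\Big)^p+\sum_e\E Y_e^p\bigg).
\end{equation}

\section{Upper Bounds}
In this section we prove the upper bounds of both theorems. Let $K=\lceil n^{1-1/p}/\eps\rceil$.

\begin{theorem}[\cite{MG}]
After $t$ updates, Misra--Gries with $K$ counters holds a nonnegative $K$-sparse integer vector $\hat f$ with $f_i-t/(K+1)\le\hat f_i\le f_i$ for all $i$.
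\end{theorem}

This error is at most $\eps\|f\|_p$ by H\"older's inequality, and there are at most $\binom n{\le K}\binom{m+K}K$ states. That proves both upper bounds when $\Lambda=\eps m$.

Otherwise, let $\lambda=\lceil C\log\frac{\log m}{\eps\delta}\rceil$ for a large constant $C$. We achieve error $O(\eps)\|f\|_p$ under the weaker assumption $n=\Omega(\eps^{-p})$, so $\eps$ can be rescaled afterwards. We treat each update as $D$ consecutive \emph{arrivals} and divide the estimates by $D$. All thresholds will satisfy $\tau\ge\eps D$, so a large $D$ makes every probability below at most $1$. The number of states does not depend on $D$. For the rest of the section, frequencies count arrivals.

\subsection{A Robust Filter}
\begin{lemma}\label{lem:sample}
Sample each arrival of an adaptive stream with probability $\lambda/\tau$, and let $g$ be its current frequency vector. Except with probability $O(\eps^{-p}e^{-\lambda})$, at all times every item sampled at most $2\lambda$ times has arrived $O(\tau+\sqrt{\tau\eps\|g\|_p})$ times.
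\end{lemma}
\begin{proof}
Number the items in the order in which they reach $\lceil\tau\rceil$ arrivals. Once the $r$-th does so, $\|g\|_p\ge r^{1/p}\tau$. Hence $\rho_r=\max\{1,(r\eps^p)^{1/(2p)}\}$ satisfies $\tau\rho_r\le\tau+\sqrt{\tau\eps\|g\|_p}$. The coins for this item's next $\lceil10\tau\rho_r\rceil$ arrivals are independent of the past. By a Chernoff bound, at most $2\lambda$ of them succeed with probability at most $e^{-\lambda\rho_r}$. The sum over $r$ is $O(\eps^{-p}e^{-\lambda})$.
\end{proof}

A \emph{filter} reads arrivals until it decides to stop. It may \emph{admit} the arriving item, and then it is not given that item again.

\begin{lemma}\label{lem:filter}
There is an integer $R=\Omega(\eps^{-p})$, $R\ge2$, and for each threshold $\tau$ a filter that admits at most $R$ items. Except with probability $O(\eps^{-p}e^{-\lambda/6}\log m)$, the frequency vector $g$ of its input satisfies:
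\begin{enumerate}
\item[(i)] $\|g\|_\infty=O(\tau+\sqrt{\tau\eps\|g\|_p})$ at all times;
\item[(ii)] if the filter stops, then $\tau=O(\eps\|g\|_p)$.
\end{enumerate}
Both its space and the quantity $R\log(2+n/R)+R\log(\lambda+\log R)$ are $O(K\log\lambda)$ if $p>1$, and $O(K\log\lambda+K\log(2+n/K))$ if $p=1$.
\end{lemma}
\begin{proof}
Suppose $p=1$, and let $R=K$. Sample with probability $\lambda/\tau$ and run Misra--Gries with $K$ counters on the sample. Admit an item when its counter reaches $\lambda$, and stop after $K\lambda$ samples. At most $K$ items are admitted. The Misra--Gries error is below $\lambda$, so no item is sampled more than $2\lambda$ times, and Lemma~\ref{lem:sample} gives~(i). The first $K\tau/2$ arrivals yield $K\lambda$ samples with probability at most $e^{-\lambda/6}$, which gives~(ii). The state consists of at most $K$ items, their counters and the sample count, so the space bound holds.

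Suppose $p>1$. Let $J\ge0$ be least with $K2^J\ge n$, so that $K2^{J(1-p)}=\Theta(\eps^{-p})$. Place the items at distinct leaves of $K$ complete binary trees of depth $J$, and set
\[
\alpha=\frac{p-1}{p+1},\qquad K_j=\lceil K2^{-\alpha j}\rceil,\qquad \tau_j=\tau2^{-\alpha j},\qquad R=K_J.
\]
Since $\alpha\le p-1$, we have $R=\Omega(\eps^{-p})$. Each node has a counter, initially $0$, and is \emph{full} when the counter equals $\lambda$. An arrival of $x$ goes to the first non-full node on the path from the root to $x$. If that node has depth $j$, its counter is incremented with probability $\lambda/\tau_j$. Admit $x$ when its leaf fills. Stop when, for some $j$, there are $K_j$ full nodes of depth $j$.

Call the roots and the children of full nodes \emph{open}. There are at most $K+2\sum_jK_j=O(K)$ open nodes, and all other counters are zero. Listing their counters in breadth-first order also determines their positions, so $O(K\log\lambda)$ bits suffice. The bound involving $R$ follows from $R=O(K2^{-\alpha J})$, $\log(2+n/R)=O(J+1)$ and $\log R=O(\lambda+J)$.

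For~(i), apply Lemma~\ref{lem:sample} at each of the $O(\log m)$ depths and sum the geometric series. For~(ii), note that at most $4K_j$ nodes of depth $j$ ever open. Each fills within its first $\tau_j/2$ arrivals with probability at most $e^{-\lambda/6}$. By Markov's inequality, fewer than $K_j/2$ do so, except with probability $8e^{-\lambda/6}$. A node of depth $j$ has $2^{J-j}$ leaves. So if depth $j$ causes the stop, convexity gives
\[
\|g\|_p^p\ge\frac{K_j}2\Big(\frac{\tau_j}2\Big)^p2^{(J-j)(1-p)}\ge2^{-p-1}\tau^pK2^{J(1-p)}=\Omega\big((\tau/\eps)^p\big).\qedhere
\]
\end{proof}

\subsection{Heavy Hitters}
Let $\lambda'=\lambda+\lceil C\log R\rceil$. The \emph{$\tau$-grid} divides $[(a-1)\tau,a\tau]$ into $\lambda'a^2$ equal steps, for each integer $a\ge1$. Algorithm~\ref{alg} keeps its table values on this grid.

\begin{algorithm}[!htb]
\caption{White-box robust frequency estimation}\label{alg}
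\begin{algorithmic}[1]
\State Set $\tau\gets\eps D$, start a filter with threshold $\tau$, and create an empty table
\For{each arrival $x$}
\If{$x$ is in the table}
\State With probability $1/d$, move $v_x$ to the next grid point $v_x+d$
\Else
\State Give $x$ to the filter; if it is admitted, insert it with $v_x=0$
\EndIf
\If{the filter has stopped or $\sum_yv_y\ge R\tau$}
\State Double $\tau$ and round every $v_y$ down to the new grid
\State Delete the entries with $v_y<\tau$, and start a new filter
\EndIf
\State Report $\hat f_y=v_y$ for items in the table and $\hat f_y=0$ otherwise
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:one} and~\ref{thm:p}]
A \emph{phase} is a period in which $\tau$ is constant. We store the phase number and give up after $\log m+C'$ phases, for a large constant $C'$.

Each phase starts with $\sum_yv_y\le(R+1)\tau/2<R\tau$, and hence with fewer than $R$ entries. So the table never has more than $2R$ entries. A value $v$ has grid index at most $\lambda'(1+v/\tau)^3$, and the values sum to at most $(R+1)\tau$. The table therefore takes $O(R\log(2+n/R)+R\log\lambda')$ bits, and Lemma~\ref{lem:filter} gives the claimed space.

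Fix a phase and one of its at most $2R$ entries, numbered in order of appearance. Whatever the adversary does, the numbers of arrivals needed for the entry's successive moves are independent geometric variables. Their means $d_1,d_2,\ldots$ satisfy
\[
d_l\le\tau/\lambda',\qquad \sum_ld_l^2\le\sum_{a\ge1}\frac{\tau^2}{\lambda'a^2}\le\frac{2\tau^2}{\lambda'}.
\]
A geometric variable $Y$ of mean $d$ has $\E e^{\theta(Y-d)}\le e^{\theta^2d^2}$ for $|\theta|\le1/(2d)$. By Doob's inequality, all partial sums are within $\tau/20$ of their means, except with probability $2e^{-\Omega(\lambda')}$. In that case the growth of the entry in this phase is always within $\tau/16$ of its number of arrivals. By a union bound, with probability at least $1-\delta$ this holds for all entries and phases, and every filter satisfies (i) and~(ii).

Summing over phases gives $\hat f_x\le f_x+\tau/8$. In a phase with threshold $\tau'$, the estimate of $x$ loses $O(\tau'+\sqrt{\tau'\eps\|f\|_p})$ to the filter and $O(\tau')$ to counting, rounding and deletion. Hence
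\[
\|\hat f-f\|_\infty=O\Big(\tau+\sqrt{\tau\eps\|f\|_p}\Big).
\]
It remains to show that $\tau=O(\eps\|f\|_p)$ after every update. In the first phase, $\|f\|_p\ge D$. If a filter ends a phase, use~(ii). If the table ends it, then at most $2R$ items have total frequency at least $R\tau/2$, so $\|f\|_p=\Omega(R^{1/p}\tau)=\Omega(\tau/\eps)$. Since $\|f\|_p\le Dm$, this also shows that the algorithm never gives up.
\end{proof}

\section{Lower Bound Techniques}
Fix an $S$-bit listing algorithm with failure probability $\delta$. We begin with two terms that need no adaptivity. Similar terms appear in~\cite{BDW}.

\begin{lemma}\label{lem:easy}
In the setting of either theorem, $S=\Omega(\eps^{-p}\log(n/\ell)+\log\log m)$.
\end{lemma}
\begin{proof}
Send a uniformly random set of $k=\lfloor\eps^{-p}/2\rfloor$ items, once each. All are heavy, and a fixed list contains them with probability at most $(\ell/n)^k$. Thus $2^S(\ell/n)^k\ge3/4$, which gives the first term.

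Let $N=2\ell$, and let $P_j$ be the transition matrix of item $j\in[N]$. Sending $t\ge0$ copies of $j$ with probability $\alpha(1-\alpha)^t$ has transition matrix $M_j(\alpha)=\alpha(I-(1-\alpha)P_j)^{-1}$. Each entry is a rational function of degree at most $2^S$ that maps $(0,1]$ into $[0,1]$, so its total variation is at most $2^S$. Put $b=10^4N$. For some $0\le r<100N2^{3S}$, the entries of all the matrices $M_j$ change by at most $0.01$ in total between $\alpha=b^{-r}$ and $\alpha=b^{-r-1}$.

Send $1,\ldots,N$ in turn, each with parameter $b^{-r}$. Some $i$ is unlisted with probability at least $1/2$. After we change its parameter to $b^{-r-1}$, it is unlisted with probability at least $0.49$. With probability at least $0.96$, the other items now occur at most $b^{r+1}/100$ times in total, while $b^{r+1}/100<f_i\le100b^{r+1}$. Then $i$ is heavy, which is a contradiction unless $m<b^{r+2}$. Hence $\log\log m\le3S+O(\log\frac1\eps)=O(S)$.
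\end{proof}

\subsection{Steering a Randomized Algorithm}
\begin{definition}
A \emph{device} with $N$ slots, budget $K$ and $T$ steps has a finite state set $\Sigma$ and a start state $s_0$. In step $t$, the adversary picks a \emph{batch} $B_t\subseteq[N]$ of size $2K$. The device draws a state $s_t$ and a \emph{credited} set $C_t\subseteq B_t$ from a law that depends only on $t$, $s_{t-1}$ and $B_t$. Let $h_i(t)$ count the steps up to $t$ in which slot $i$ is credited. The slot \emph{wins} if $h_i(T)\ge T/2$.
\end{definition}

At most $4K$ slots can win. The next lemma shows that a small device nevertheless cannot rule out more than a few slots. From now on, $T$ is larger than a suitable constant and $\gamma=T^{-2T}$.

\begin{lemma}\label{lem:steer}
Let $100K\le N\le T^{1/8}K$ and $|\Sigma|\le T^{K/8}$. Let $k$ be a positive integer with $k=1$ or $(kT)^{6T^2}\le K$. There are a strategy and a random variable $\omega$ that determines $s_T$, such that the following hold with $\pi_i=\Pr[i\text{ wins}\mid\omega]$.
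\begin{enumerate}
\item[(a)] Each slot lies in at most $101TK/N$ batches in expectation.
\item[(b)] For a uniform slot $i$, $\Pr[\pi_i<\gamma]\le0.04+2\mathcal L$, where $\mathcal L=\frac1{KT}\sum_t\E|B_t\setminus C_t|$.
\item[(c)] Let $i_1,\ldots,i_k$ be independent uniform slots. Given $(\omega,i_1,\ldots,i_k)$, the law of their win indicators is, on average, within distance $1/k$ of the product of its marginals.
\end{enumerate}
The variable $\omega$ lies in a set of size at most $T^{K/4}$ that depends only on $\Sigma,T,k$. The first $t$ steps of the strategy depend only on the first $t-1$ steps of the device.
\end{lemma}
\begin{proof}
We build the strategy step by step, so the law of the run so far is always defined.

\emph{Extending the state.}
Let $\eta=T^{-5T}k^{-3}$, $b_{T+1}=k-1$ and $b_t=\lfloor T/\eta\rfloor b_{t+1}$. The hypothesis gives $b_1\le K$. After step $t$ we define $\omega_t=(s_t,\sigma_t)$, where $\sigma_t$ is a $b_t$-bit function of $(s_t,h(t))$ such that
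\begin{equation}\label{eq:sat}
\frac1N\sum_iI(h_i(t);\sigma\mid\omega_t)\le\eta\quad\text{for every $b_{t+1}$-bit function $\sigma$ of $(\omega_t,h(t))$.}
\end{equation}
To find $\sigma_t$, start from the empty string and append a violating $\sigma$ as long as one exists. Each lowers $\frac1N\sum_iH(h_i(t)\mid\omega_t)\le T$ by more than $\eta$, so at most $\lfloor T/\eta\rfloor$ are appended. Put $\omega_0=s_0$, for which~\eqref{eq:sat} is trivial, and $\omega=\omega_T$. Each $\omega_t$ has at most $T^{K/8}2^K\le T^{K/4}$ values.

By the chain rule and~\eqref{eq:sat} at $t=T$, the average divergence between the two laws in~(c) is at most $k\eta$. Pinsker's inequality gives~(c).

\emph{The strategy.}
Let $\theta=T^{-2}$ and $Z=\lfloor T/1000\rfloor$, and define
\[
u_i(t)=\max\{u\in\{0,\ldots,t\}:\Pr[h_i(t)\ge u\mid\omega_t]\ge\theta^t\}.
\]
The adversary holds a \emph{memo}. It consists of $z\in[Z]^N$, initially uniform, and a use count for each slot, initially zero. A slot is \emph{retired} if its use count is $\lceil100TK/N\rceil$. Put $y_i(t)=T+Z$ for retired slots and $y_i(t)=u_i(t)+z_i$ for the others.

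In step $t$, the adversary first replaces the memo by a fresh sample from its conditional law given $\omega_{t-1}$. She then takes as $B_t$ the $2K$ slots with smallest $y_i(t-1)$, and increments their use counts.

Resampling preserves the joint law of $\omega_{t-1}$ and the memo, so $z$ is always marginally uniform. The use counts sum to at most $2KT$, so at most $N/50$ slots are retired and no retired slot is chosen. The expected number of batches containing a slot equals its expected final use count. This proves~(a).

\emph{Values rarely drop.}
Say that $i$ \emph{drops} in step $t$ if $u_i(t)<u_i(t-1)+\mathbf 1[i\in C_t]$. Let $\mathcal H=(\omega_{t-1},B_t,C_t,s_t)$, and let $\mathcal A_i$ be the event $h_i(t-1)\ge u_i(t-1)$. Because the memo is resampled, $h(t-1)$ is independent of $\mathcal H$ given $\omega_{t-1}$. Hence $\Pr[\mathcal A_i\mid\mathcal H]\ge\theta^{t-1}$.

Given $\mathcal H$, the string $\sigma_t$ is a $b_t$-bit function of $h(t-1)$. Take the most informative of these functions for each value of $\omega_{t-1}$. Then~\eqref{eq:sat} yields $\frac1N\sum_iI(h_i(t-1);\sigma_t\mid\mathcal H)\le\eta$. By Pinsker's and Markov's inequalities, a uniform $i$ satisfies
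\begin{equation}\label{eq:keep}
\Pr[\mathcal A_i\mid\mathcal H,\sigma_t]\ge\theta^{t-1}/2
\end{equation}
except with probability $2\eta\theta^{-2T}\le\theta$.

Whether $i$ drops is determined by $(\mathcal H,\sigma_t)$. If it drops and $\mathcal A_i$ holds, then $h_i(t)>u_i(t)$, which has probability at most $\theta^t$. So a drop together with~\eqref{eq:keep} has probability at most $2\theta$. The expected number of drops in a step is therefore at most $3\theta N$.

\emph{Ties are rare.}
For a fixed vector $u$, the values $u_i+z_i$ coincide on $K+1$ given slots with probability at most $Z^{-K}$. Take a union bound over the slots and the values of $\omega_{t-1}$. Some $K+1$ unretired slots tie with probability at most
\[
T^{K/4}(eN/K)^{2K}Z^{-K}\le(e^2\sqrt T/Z)^K\le10^{-4}.
\]

\emph{The potential.}
Let $\Psi(y)$ be the sum of the $K$ smallest entries of $y$. It is monotone and $1$-Lipschitz in $\ell_1$. Without a tie as above, the $2K$-th smallest entry exceeds the $K$-th, so adding $\mathbf 1_{B_t}$ raises $\Psi$ by $K$. Each uncredited slot reduces this gain by at most $1$, and each drop by at most $T$. Retirement does not reduce it, and resampling preserves $\E\Psi$. Therefore
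\[
\E\Psi(y(T))\ge KT(1-10^{-4}-\mathcal L-3\theta TN/K)\ge KT(0.999-\mathcal L).
\]
Also $\Psi\le K(T+Z)$. By Markov's inequality, the $K$-th smallest entry of $y(T)$ is at least $T/2+Z$, except with probability $0.004+2\mathcal L$. In that case, all but $K+N/50\le0.03N$ slots have $u_i(T)\ge T/2$, and hence $\pi_i\ge\theta^T=\gamma$. This proves~(b).
\end{proof}

\subsection{Lower Bound for $L_1$-Heavy Hitters}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:one}]
Let $K=\lfloor1/(10\eps)\rfloor$, $N=100\ell$ and $T=\lfloor\Lambda^{1/5}\rfloor$. By Lemma~\ref{lem:easy}, we may assume that $T$ is large, and it suffices to refute $S\le\frac K8\log T$.

From any state, view the algorithm as a device whose slots are the items $1,\ldots,N$. A step sends $w$ copies of each item in the batch and credits all of them. The attack has length $2KTw$. A winner is heavy as long as the whole stream has length at most $4KTw$.

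Call $i$ \emph{unguarded} if $\pi_i\ge\gamma$ and $i$ is not in the final list. By Lemma~\ref{lem:steer}(b), the expected fraction of unguarded slots is at least $0.95$. Given $\omega$, the list is independent of the set of winners.

First take $k=1$. The attack causes an error with probability at least $\gamma/2$. Repeat it with $w=2^j$ for $j=0,\ldots,\lfloor\frac12\log(\eps m)\rfloor$, each time from the current state. After attack $j$, the length is at most $4KT2^j\le m$. Hence $\delta\ge\min\{1/2,\gamma\log(\eps m)/8\}$, which gives $\log(\log(\eps m)/\delta)\le T^2$.

Next take $k=10/\gamma$ and $w=1$, and suppose that $(kT)^{6T^2}\le K$. With probability at least $0.9$, half of the slots are unguarded. By Lemma~\ref{lem:steer}(c), one of $k$ random slots is an unguarded winner with probability at least $0.9-e^{-5}-1/k>1/4$. This is impossible, so $K<(kT)^{6T^2}$, which gives $\log\frac1\eps\le T^4$.

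Since $\log m\le\frac1\eps\log(\eps m)$, the two bounds imply $\Lambda\le T^2+2T^4<T^5$, a contradiction.
\end{proof}

Every step here has a fixed length, so the bound $\Omega(\frac1\eps\log\Lambda)$ also holds for algorithms with a free timer.

\subsection{Lower Bound for $L_p$-Heavy Hitters}
Let $p>1$. We use small positive constants $\kappa,c,\eps_0$, chosen in this order, and set
\[
K=\Big\lfloor\frac{\kappa n^{1-1/p}}\eps\Big\rfloor,\qquad k_*=\frac{K^p}{n^{p-1}},\qquad T=\lfloor\min\{\Lambda,n\}^c\rfloor,\qquad N=K\lfloor T^{1/8}\rfloor.
\]
Then $K$ and $T$ are large, $k_*\le K\le n$, and $1\le(\frac\kappa{2\eps})^p\le k_*\le(\frac\kappa\eps)^p$. By Lemma~\ref{lem:easy}, it suffices to refute
\begin{equation}\label{eq:small}
S\le10^{-3}K\log T.
\end{equation}
We assume~\eqref{eq:small} from now on. The first lemma is a form of the partition in~\cite{GPW}.

\begin{lemma}\label{lem:spread}
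Let $a$ be uniform in $[n]^N$, jointly distributed with an $S$-bit state $s$. The support of $(s,a)$ can be partitioned into cells, each with a set $F\subseteq[N]$, so that $s$ and $a_F$ are constant on each cell, $\E|F|\le K/500$, and
\[
\Pr[a_I=\beta\mid\text{cell}]\le(T/n)^{|I|}\qquad\text{for all $I\subseteq[N]\setminus F$ and all $\beta$.}
\]
\end{lemma}
\begin{proof}
Fix a value of $s$. Let $\mu$ be the joint law restricted to the uncovered points with this value, and let $\rho>0$ be its mass. Choose a maximal $F$ such that $\mu(a_F=\alpha)\ge\rho(T/n)^{|F|}$ for some $\alpha$. The empty set qualifies, so $F$ exists. Make the uncovered points with $a_F=\alpha$ a cell, and repeat. Maximality gives the displayed bound.

Since $\mu(a_F=\alpha)\le n^{-|F|}$, we have $\rho\le T^{-|F|}$. So for each value of $s$, the cells with $|F|\ge j$ have total mass at most $T^{-j}$. Hence $\Pr[|F|\ge j]\le2^ST^{-j}$, and $\E|F|\le K/1000+2$.
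\end{proof}

A \emph{round} sends a set of at most $2K$ items, once each and in increasing order. An \emph{epoch} consists of $V=Tw$ rounds, where $w\ge n/K$ is an integer. It starts with $k$ target items and ends with $k'$, in one of two modes.
\begin{itemize}
\item \emph{Single target}: $k=k'=1$.
\item \emph{Many targets}: $k=16k'/\gamma$, $\;w\le n$, and $(kT)^{6T^2}\log^2n\le k_*$.
\end{itemize}
The first mode gives the dependence on $\delta$ and $m$, and the second gives the dependence on $\eps$.

\begin{lemma}\label{lem:epoch}
In either mode, for every start state there is a random experiment with the following properties. It draws a uniform $X\in[n]^k$, produces the sets and states of an epoch ending in a state $s'$, and outputs $G\subseteq[n]$ and $X'\in[n]^{k'}$.
\begin{enumerate}
\item[(a)] $X'$ is uniform and independent of $(s',G)$, and $\E|G|\ge0.6n$.
\item[(b)] With a single target, $X'=X$, and $X$ is sent at least $0.15V$ times in expectation. With many targets, except with probability $3/k'$, each entry of $X'$ is an entry of $X$, and those in $G$ are sent at least $V/4$ times.
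\item[(c)] With many targets, the experiment is an attack on the algorithm by an adversary who is given $X$. With a single target, the law of $X$, the sets and the states has divergence at most $\ln(8/\gamma)$ from that of such an attack.
\item[(d)] The frequency vector $g$ of the items outside $X$ satisfies $\E\|g\|_p^p\le T^{3p}V^pk_*$.
\item[(e)] $\E\big\|\E[g\mid X]\big\|_p^p=O(V^pk_*)$, with a constant depending only on $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first build a reference attack that ignores the norm, and then resample it.

\emph{Step 1: the reference attack.}
Give the slots uniform labels $a\in[n]^N$. For each $a$, define a device in which a step with batch $B$ consists of $w$ rounds. In each round, apply Lemma~\ref{lem:spread} to the joint law of $a$ and the current state, and send $\{a_j:j\in B\setminus F\}$. Credit $j\in B$ if it lies outside $F$ in at least $w/2$ of the rounds. Thus a winner's label is sent at least $V/4$ times.

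In each step the device also draws $r=\lceil T^{2p+2}\rceil$ independent uniform slots from $B$, and appends their labels to a \emph{record} in its state. For small $c$ we have $rT\log n\le K$, so the device has at most $T^{K/8}$ states.

For each $a$, use the strategy of Lemma~\ref{lem:steer} with parameter $k$. This is not circular. The strategies for step $t$ need only the earlier steps of the devices, and they then determine the partitions of step $t$, round by round.

Call slot $i$ \emph{good} if $\pi_i=\Pr[i\text{ wins}\mid a,\omega]\ge\gamma$. Averaged over $a$, the loss is $\mathcal L\le2/500$. So a uniform slot is good with probability at least $0.95$.

The \emph{type} of slot $i$ is the pair $(a_i,\mathbf 1[i\text{ is good}])$. Let $\omega'$ consist of $\omega$ and the types of $q$ independent uniform slots. With a single target, take $q=0$. With many targets, let $H_q$ be the entropy of one further type given $\omega'$. It is nonincreasing in $q$ and at most $\ln(2n)$, so some $q\le k^4\ln(2n)$ has $H_q-H_{q+k}\le k^{-3}$. Take this $q$. Given $\omega'$, the law of $k$ further types has average divergence $\sum_{j<k}(H_q-H_{q+j})\le k^{-2}$ from the product of its marginals. Its average distance from that product is thus at most $1/k$.

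For a further uniform slot $i$, define
\[
\nu(x)=\Pr[a_i=x,\ i\text{ is good}\mid\omega'],\qquad G=\{x:\nu(x)\ge1/(4n)\}.
\]
Then $\Pr[a_i\in G]\ge0.95-0.25=0.7$. The variable $\omega'$ has at most $T^K$ values, so $\sum_jI(a_j;\omega')\le K\ln T$. Pinsker's inequality gives
\[
\E|G|/n\ge0.7-\sqrt{K\ln T/(2N)}\ge0.6.
\]

\emph{Step 2: selecting targets.}
Independently of the run, choose distinct uniform slots $i_1,\ldots,i_k$ and toss $k$ fair coins. According to its coin, target $j$ is either \emph{inside}, with $X_j=a_{i_j}$, or \emph{outside}, with $X_j$ a fresh uniform item. So $X$ is uniform. After the run, targets \emph{survive} as follows, using independent coins.
\begin{itemize}
\item An inside target whose slot is a good winner, and with $X_j\in G$, survives with probability $\frac\gamma{\pi_{i_j}}\cdot\frac1{4n\nu(X_j)}$.
\item An outside target with $X_j\notin G$ survives with probability $\gamma/4$.
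\end{itemize}
No other target survives. Let $P$ be the law of everything defined so far. Whether or not $x\in G$, the rule gives
\begin{equation}\label{eq:surv}
P[j\text{ survives},\ X_j=x\mid\omega']=\gamma/(8n).
\end{equation}
Every survivor in $G$ has been sent at least $V/4$ times.

With a single target, let $Q$ be $P$ conditioned on survival, and let $X'=X$. By~\eqref{eq:surv}, under $Q$ the target is uniform and independent of $\omega'$, and $\omega'$ has the same law as under $P$. So (a) and (b) hold under $Q$.

With many targets, let $Q=P$. Put $Y_j=X_j$ if $j$ survives and $Y_j=\bot$ otherwise. We make three changes, each moving the law of $(\omega',Y)$ by at most $1/k$.
\begin{enumerate}
\item Draw the slots $i_j$ with replacement. This is allowed because $k^3\le N$.
\item Make their win indicators independent given $(a,\omega,i_1,\ldots,i_k)$, by Lemma~\ref{lem:steer}(c). An inside target now survives with a probability that depends only on its type and $\omega'$.
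\item Make their types independent given $\omega'$, by the choice of $q$.
\end{enumerate}
In the resulting law, the $Y_j$ are independent of each other and of $\omega'$, with marginals~\eqref{eq:surv}. The mean number of survivors is $2k'$. By Chebyshev's inequality, there are at least $k'$, except with probability $2/k'$.

Couple this law with the true one so that $\omega'$ is shared. Let $X'$ be its first $k'$ survivors, or a fresh uniform tuple if there are too few. Since $3/k\le1/k'$, (a) and (b) hold under $Q$.

In both modes, $X$ is uniform under $Q$, and $Q\le(8/\gamma)P$ pointwise.

\emph{Step 3: resampling.}
Let $\xi=X$ with a single target. With many targets, let $\xi$ consist of $X$ and the number of times each entry has been sent so far. Write $s,A,s^+$ for the state before a round, the set sent, and the state after it.

The experiment of the lemma draws $X$. In each round, it draws $(A,s^+)$ afresh from that round's conditional law $Q(A,s^+\mid s,\xi)$. At the end, it draws $(G,X')$ from their $Q$-law given the final state and $\xi$. By induction, the tuple $(s,\xi,A,s^+)$ of each round and the final tuple $(s',\xi,G,X')$ have the same laws as under $Q$. So (a) and (b) are preserved, as is $\E[g\mid X]$.

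An adversary can draw $A$ from $Q(A\mid s,\xi)$, sending nothing where this is undefined, and let the algorithm draw $s^+$ from its own transition law $M(s^+\mid s,A)$. The divergence of the experiment from this attack is
\[
\sum_{\text{rounds}}\E_Q\,D\big(Q(s^+\mid s,\xi,A)\,\big\|\,M(s^+\mid s,A)\big).
\]
By convexity, the sum does not decrease if we also condition on all earlier states and sets. Under $P$, that conditional law of $s^+$ is $M$. The chain rule therefore bounds the sum by $D(Q\|P)$, which is $0$ with many targets and $\ln(8/\gamma)$ with one. This proves~(c).

\emph{Step 4: proof of (d).}
Fix a round, and let
\[
U=U(s,\xi)=\{y\notin X:Q[y\in A\mid s,\xi]>4TN/n\},
\]
with $U$ empty if $Q(s,\xi)=0$. We show that few items of $U$ are sent. Given $X$, the variable $\xi$ has at most $b$ values, where $b=1$ with a single target and $b=(V+1)^k$ with many.

Work under $P$. Condition on the cell of this round, the slots $i_j$, the fair coins and the outside targets. Let $I$ be the set of slots of inside targets that are not in $F$. A value $\alpha$ of $a_I$ determines $X$, and one of the $b$ values of $\xi$ then determines $U$. Every item of $A\cap U$ is the label of a slot outside $F\cup I$. For each such choice, expanding the product and applying Lemma~\ref{lem:spread} gives
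\[
\E\Big[\mathbf 1[a_I=\alpha]\prod_{j\notin F\cup I}\big(1+\mathbf 1[a_j\in U]\big)\Big]\le(T/n)^{|I|}e^{TN|U|/n}.
\]
Summing over the choices yields $\E_P[2^{|A\cap U|}e^{-TN|U|/n}]\le T^kb$. Passing to $Q$ and applying Jensen's inequality, we get
\[
(\ln2)\,\E_Q|A\cap U|-\frac{TN}n\E_Q|U|\le\ln(8T^kb/\gamma).
\]
By the definition of $U$, the subtracted term is at most $\frac14\E_Q|A\cap U|$. So in either mode,
\[
\E_Q|A\cap U|\le3\ln(8T^kb/\gamma)\le T^2k_*.
\]

In the experiment, write $g=g'+g''$, where $g'$ counts the occurrences that lie in the set $U$ of their round. Then $\E\|g'\|_p^p\le V^{p-1}\E\|g'\|_1\le T^2V^pk_*$. Given the past, a round increments $g''_y$ with probability at most $4TN/n$. Since $4TNV/n\ge1$, inequality~\eqref{eq:ros} gives
\[
\E\|g''\|_p^p=O\big(n(TNV/n)^p\big)=O(T^{2p}V^pk_*).
\]
For large $T$, this proves~(d).

\emph{Step 5: proof of (e).}
Let $\phi=KV/n$, so that $n\phi^p=V^pk_*$. With many targets, condition on $X$, the slots $i_j$ and the fair coins. The labels of the other slots remain uniform. Lemma~\ref{lem:steer}(a) holds for every $a$, so for $y\notin X$,
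\[
\E[g_y\mid X]\le w\cdot\frac{101TK}N\cdot\frac Nn=101\phi.
\]
This proves (e) in that mode.

With a single target, conditioning on survival could concentrate the stream on items related to $X$. The record rules this out. Write $\bar g(x,y)=\E_Q[g_y\mid X=x]$. The survival rule gives $P[\text{survival}\mid a,X]\le\gamma$, so $Q(a,X)\le8P(a,X)$. Hence $\bar g(x,y)\le8VN/n\le8T\phi$. Let
\[
\Gamma=\{(x,y):\bar g(x,y)>202\phi\},\qquad\mu=\frac1n\sum_{(x,y)\in\Gamma}\bar g(x,y)\ \ge\ \frac{202\phi|\Gamma|}n.
\]
Let $\rho_t$ be the fraction of $j\in B_t$ with $(X,a_j)\in\Gamma$, and let $\hat\rho_t$ be the same fraction among the $r$ recorded samples. Then $\mu\le2Kw\sum_t\E_Q\rho_t$. By Hoeffding's inequality,
\[
P[\rho_t>\hat\rho_t+T^{-p}]\le e^{-2T^2}\le T^{-p}\gamma/8,
\]
so $\E_Q\rho_t\le\E_Q\hat\rho_t+2T^{-p}$.

The record is part of $\omega'$. Under $Q$, it is therefore independent of $X$ and has its $P$-law. By Lemma~\ref{lem:steer}(a), the probabilities that a given sample of step $t$ equals $y$ sum over $t$ to at most $101T/(2n)$. Therefore
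\[
\mu\le2Kw\Big(\frac{|\Gamma|}n\cdot\frac{101T}{2n}+2T^{1-p}\Big)\le\frac\mu2+4n\phi T^{-p}.
\]
Thus $\mu\le8n\phi T^{-p}$, and
\[
\frac1n\sum_{x,y}\bar g(x,y)^p\le n(202\phi)^p+(8T\phi)^{p-1}\mu=O(n\phi^p).\qedhere
\]
\end{proof}

Running many epochs averages away the factor $T^{3p}$ in~(d).

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:p}]
Let $E=\lceil T^{3p/(p-1)}\rceil$ and $W=EV$. Starting from any state, chain $E$ experiments of Lemma~\ref{lem:epoch}. Epoch $e$ takes the targets $X^{(e-1)}$ and produces $s_e,G_e,X^{(e)}$ and $g_e$. With many targets, we take $w=\lceil n/K\rceil$ and let $X^{(e)}$ have length $k_e=(16/\gamma)^{E+1-e}$. That mode is available provided
\begin{equation}\label{eq:many}
(k_0T)^{6T^2}\log^2n\le k_*.
\end{equation}
By induction, $X^{(e)}$ is uniform and independent of $(s_1,G_1,\ldots,s_e,G_e)$. Let $x$ be the first entry of $X^{(E)}$. It is in the final list with probability at most $\ell/n\le0.01$.

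\emph{The norm is small.}
Apply~\eqref{eq:ros} in each coordinate, together with (d) and~(e):
\[
\E\Big\|\sum_eg_e\Big\|_p^p=O\big(E^pV^pk_*+ET^{3p}V^pk_*\big)=O(W^pk_*).
\]
At most $2k_*$ items are ever targets, and each is sent at most $W$ times. So with probability at least $0.99$, the frequency vector of the $E$ epochs has $p$-norm at most $C_1Wk_*^{1/p}$, where $C_1$ depends only on $p$. Choosing $\kappa=1/(100C_1)$ makes this at most $W/(100\eps)$.

\emph{The target is frequent.}
With a single target, the count of $x$ lies in $[0,W]$ and has mean at least $0.15W$. So it is at least $W/20$ with probability at least $0.1$.

With many targets, the fraction of epochs with $x\in G_e$ has mean at least $0.6$. So it is at least $0.2$ with probability at least $1/2$. Since $\sum_e3/k_e\le0.01$, part~(b) shows that $x$ is sent at least $W/20$ times with probability at least $0.49$.

Call a run \emph{successful} if $x$ is unlisted, $x$ is sent at least $W/20$ times, and the norm is at most $W/(100\eps)$. Success has probability at least $0.08$ with a single target, and at least $0.47$ with many.

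\emph{The contradiction.}
With a single target, the chained experiment has divergence at most $E\ln(8/\gamma)$ from an actual attack. By~\eqref{eq:kl}, that attack is successful with probability at least $\beta=2^{-T^{O(1)}}$, from every start state. Let the adversary end the attack early rather than let its norm exceed $W/(100\eps)$. This does not affect successful runs.

Repeat the attack with $w=2^j\lceil n/K\rceil$ for $j=0,\ldots,\lfloor\frac14\log m\rfloor$. For small $c$ we have $8ET\le\sqrt n$, so the total length is at most $8nETm^{1/4}\le m$. The value of $W$ doubles each time. So at the end of any attack, the whole stream has norm at most $W/(50\eps)$, and in a successful attack $x$ is an unlisted heavy hitter. Hence $\delta\ge\min\{1/2,\beta\log m/8\}$, which gives
\[
\log\frac{\log m}\delta\le T^{O(1)}.
\]
With many targets, the experiment is itself an attack, and it causes an error with probability greater than $1/4$. So~\eqref{eq:many} must fail, and
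\[
\log\frac1\eps\le T^{O(1)}+2\log\log n\le T^{O(1)},
\]
where the last step uses the previous display and $n\le m$.

Together these give $\Lambda\le T^{C_2}$ for a constant $C_2$ depending only on $p$. For $c<1/C_2$, this contradicts $T\le\Lambda^c$. Hence~\eqref{eq:small} is false.
\end{proof}

\end{document}
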